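# The arm exponents of SLE$_\kappa$, $4<\kappa<8$, by optional stopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Hao Wu's formulas for six families of boundary arm exponents and three families of interior arm exponents of SLE$_\kappa$, $\kappa\in(4,8)$. Hitting a small arc is replaced by a level crossing of one real process, after which each arm costs one application of optional stopping. All nine estimates are obtained up to constants. The proof also fills a known gap in the published interior upper bounds.

## 1. Results

Fix $\kappa\in(4,8)$. Let $\eta$ be SLE$_\kappa$ in $\mathbb H$ from $0$ to $\infty$, with hulls $K_t$, driving function $W=\sqrt\kappa B$, and Loewner maps $\partial_tg_t=2/(g_t-W_t)$. Let $T_q$ be the swallowing time of $q$; before that time $q$ is *alive*. Set $\alpha_0^+=\beta_0^+=0$ and, for $j\ge1$,

$$\alpha^+_{2j-1}=\frac{j(4j+4-\kappa)}\kappa,\quad \alpha^+_{2j}=\frac{j(4j+8-\kappa)}\kappa,\quad \beta^+_{2j-1}=\frac{j(4j+\kappa-8)}\kappa,\quad \beta^+_{2j}=\frac{j(4j+\kappa-4)}\kappa,$$

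$$\gamma^+_{2j}=\frac{(4j+\kappa-4)(2j+\kappa-6)}{2\kappa},\qquad \gamma^+_{2j+1}=\frac{(4j+\kappa-4)(2j+\kappa-4)}{2\kappa},$$

$$\alpha_{2j}=\frac{16j^2-(\kappa-4)^2}{8\kappa},\quad \beta_{2j+1}=\frac{j(2j+\kappa-4)}\kappa,\quad \gamma_{2j+2}=\frac{4(2j+\kappa-4)^2-(\kappa-4)^2}{8\kappa}.$$

These are the exponents of [Wu], with $\gamma^+$ factored. We use the events of that paper.

**Boundary events.** Let $y\le0<\epsilon\le x$, excluding the trivial case $y=0$, $\epsilon=x$. Two kinds of times alternate.

- A $\sigma$-time is the next hit of $(-\infty,y)$.
- The $\tau$-time following a time $\sigma$ is the next hit of the component of $(\partial B(x,\epsilon)\cap\overline{\mathbb H})\setminus\eta[0,\sigma]$ containing $x+\epsilon$.

The sequence starts either with $\tau_1$, the hitting time of $B(x,\epsilon)$, or with $\sigma_1$. Let $H^\tau_n$, respectively $H_n^\sigma$, be the event that its first $n$ terms precede $T_x$. Put $\lambda=\alpha^+$ if the $n$-th term is a $\tau$, and $\lambda=\beta^+$ if it is a $\sigma$.

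**Theorem 1.** (a) With constants depending only on $\kappa$ and $n$,
$$\mathbb P[H_n^\tau]\asymp\Big(\frac\epsilon x\Big)^{\lambda_n}\Big(\frac x{x-y}\Big)^{\lambda_{n-1}},\qquad \mathbb P[H_n^\sigma]\asymp\Big(\frac\epsilon x\Big)^{\lambda_{n-1}}\Big(\frac x{x-y}\Big)^{\lambda_n}.$$

Now fix $\delta>0$ and let $\epsilon\to0$.

(b) If $\delta\le u\le x/2\le1/\delta$ and $-1/\delta\le y\le0$, then $\mathbb P[H^\tau_{2j},\ \tau_1<T_u]\asymp\epsilon^{\gamma^+_{2j+1}}$.

(c) If $x,-u\in[\epsilon,\epsilon/\delta]$ and $-1/\delta\le y\le-2$, then $\mathbb P[H^\sigma_{2j-1},\ \sigma_1=T_u]\asymp\epsilon^{\gamma^+_{2j}}$.

For small fixed $\delta'>0$, (b) and (c) remain true after intersecting with, respectively,
$$F_b=\{\eta[0,\tau_1]\subset B(0,1/\delta'),\ \operatorname{dist}(\eta[0,\tau_1],[x-\epsilon,x+3\epsilon])\ge\delta'\epsilon\},$$
$$F_c=\{\operatorname{Im}\eta(S)\ge\delta',\ S<T_u\wedge T_x\},$$
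where $S$ is the exit time of the unit disc.

**Interior events.** Fix $z\in\mathbb H$ with $|z|=1$. Let $\tau_1$ be the hitting time of $B(z,\epsilon)$, and let $\sigma_k$ be the first hit of $(-\infty,y)$ after $\tau_k$. On $\{\sigma_1<T_z\}$, let $C_z$ be the component of $B(z,\epsilon)\setminus\eta[0,\sigma_1]$ containing $z$. Let $\Gamma$ (Wu's $C_z^b$) be the arc of $\partial C_z\cap\partial B(z,\epsilon)$ that separates $z$ from $\infty$ in $\mathbb H\setminus K_{\sigma_1}$.

Let $\tau_{k+1}$ be the first hit after $\sigma_k$ of the component of $\Gamma\setminus\eta[0,\sigma_k]$ at the clockwise end of $\Gamma$. Let $w$ be the boundary point of $\mathbb H\setminus K_{\tau_1}$ with $g_{\tau_1}(w)-W_{\tau_1}=-4\epsilon|g'_{\tau_1}(z)|$.

**Theorem 2.** Fix $R\ge10$ and $\delta>0$. Let $-1/\delta\le y\le-2R$ and $F=\{\eta[0,\tau_1]\subset B(0,R)\}$. As $\epsilon\to0$,
$$\mathbb P[\tau_j<T_z,F]\asymp\epsilon^{\alpha_{2j}},\qquad \mathbb P[\sigma_j<T_z,F]\asymp\epsilon^{\beta_{2j+1}},\qquad \mathbb P[\sigma_1=T_w,\ \sigma_j<T_z,F]\asymp\epsilon^{\gamma_{2j+2}}.$$

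These statements contain Theorems 1 and 3 of [Wu]. That paper obtains the FK-Ising exponents by setting $\kappa=16/3$ and citing the transfer argument of [SmW] and [Wu2, §5]. We leave that step unchanged and do not reprove it.

### Previous results

For $\kappa=6$ the exponents are due to Lawler, Schramm and Werner [LSW] and Smirnov and Werner [SmW]. Beffara [B] obtained $\alpha_2$. Theorem 1(a) is due to Wu and Zhan [WZ]. Building on it, Wu [Wu] proved (b) and (c) on $F_b$ and $F_c$, and proved (c) without $F_c$ up to a factor $\epsilon^{o(1)}$.

Theorem 2 is stated in [Wu, Proposition 3] up to factors $\epsilon^{o(1)}$. Gao, Nolin and Qian [GNQ] found an essential gap in the analogous upper bound of [Wu2], and pointed out similar gaps in all three interior upper bounds of [Wu]. They repaired the four-arm case for $\kappa\in(8/3,4]$, using loop soups and Zhan's two-curve Green's function [Z]. I know of no earlier repair for $\kappa\in(4,8)$ and general $j$.

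### What is new

The existing proof is spread over [WZ], [Wu] and [Wu2]. It uses five separate derivative estimates, path properties of SLE$_\kappa(\underline\rho)$ curves with several force points [MW], and two multiscale arguments. Conformal geometry enters again at each crossing.

Here the boundary events are compared once with events defined by the driving function. A single induction gives the $\alpha^+$ and $\beta^+$ families (§3). A single lemma on Jacobi diffusions gives the $\gamma^+$ families (§4) and the interior exponents (§§5–6). No SLE$_\kappa(\underline\rho)$ curve, multiscale argument or earlier arm estimate is used.

The conclusions are also stronger: $F_b$, $F_c$ and the $o(1)$ errors are removed. The gap is closed by Lemma 7 together with subharmonicity.

Several ideas are borrowed. Induction over crossings and Lemma 4(a), which we reprove, come from [WZ]. Measuring boundary proximity by $g_t'(p)/(g_t(p)-W_t)$ comes from [SZ]. Computing derivative exponents from a one-dimensional diffusion goes back to [LSW].

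## 2. Tools

For a marked point $p>0$ write $X_t=g_t(p)-W_t$. If $u<p$ is a second marked point, write $N_t=g_t(p)-g_t(u)$. For $z\in\mathbb H$ write
$$Z_t=g_t(z)-W_t,\qquad Y_t=\operatorname{Im}Z_t,\qquad \Upsilon_t=Y_t/|g_t'(z)|.$$
The *picture at time $t$* is the image under $g_t-W_t$. At a stopping time, the future in this picture is again an SLE$_\kappa$. SLE almost surely misses any given nonzero boundary point, so endpoints of arcs play no role in hitting times. Put
$$b=1-4/\kappa,\qquad h(a)=a(\kappa a+4-\kappa)/4,\qquad \nu(a)=a(\kappa a+8-2\kappa)/8.$$

We use the following textbook facts ([RS]; [L, Chapters 3, 4, 6]).

**(T1)** We have $\operatorname{rad}K_t\le4\max(\sqrt t,\sup_{s\le t}|W_s|)$ and $|g_t(\zeta)-\zeta|\le3\operatorname{rad}K_t$. By Koebe's theorem, $\Upsilon_t/2\le\operatorname{dist}(z,K_t\cup\mathbb R)\le2\Upsilon_t$.

**(T2)** The derivative $g_t'(p)\le1$ increases in $p$. The quantities $g'_t(p)$, $Y_t$, $\Upsilon_t$ decrease in $t$, as does the harmonic measure from $z$ of a real ray in $\mathbb H\setminus K_t$.

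**(T3)** For $y\le u<0$,
$$\mathbb P[T_u=T_y]=c\int_0^{u/y}s^{-4/\kappa}(1-s)^{8/\kappa-2}\,ds\asymp(u/y)^b.$$

**(T4) Steering.** With positive probability, $W$ stays uniformly close to a given piecewise linear function for a given finite time. Such a function swallows no nonzero real point. The flow of alive points depends continuously on the driving function and the starting point. So an open condition on the flow that some piecewise linear function achieves has positive probability, uniformly over compact sets of initial data.

By Itô's formula (see [SW]), the following are local martingales while the marked points are alive:
$$g_t'(p)^{h(a)}X_t^a,\tag{1}$$
$$g_t'(p)^{h(a)}X_t^a\,|W_t-g_t(u)|^b\,N_t^{\kappa ab/2},\tag{2}$$
$$\Upsilon_t^{-\nu(a)}\,Y_t^{h(a)}\,|Z_t|^a.\tag{3}$$
Weighting by such an $M$ gives a law $\mathbb P^*$ under which $W$ has drift $\kappa\,\partial_W\log M$.

Apart from Koebe's theorems, our geometric input is one length–area estimate.

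**Lemma 3.** Let $A,A'\subset\overline{\mathbb H}\setminus K_t$, with $A\subset\overline{B(\zeta,d)}$ and $A'\cap B(\zeta,2d)=\emptyset$. Let $q\in\mathbb R$. Suppose that for each $s\in(s_1,s_2)$ the closed upper semicircle of radius $s$ about $q$ meets both $g_t(A)$ and $g_t(A')$. Then $s_2\le C_0s_1$, where $C_0=\exp(2\pi^2/\log2)$.

*Proof.* The subarcs of these semicircles joining the two images have extremal length at most $\pi/\log(s_2/s_1)$. Their preimages cross an annulus of ratio $2$, so this length is at least $(\log2)/2\pi$. ∎

Put $C_1=2C_0+2$.

**Lemma 4.** (a) Let $A\subset\overline{B(x,d)\cap\mathbb H}$ be connected and contain a real point $e\ge x>0$. Let $p=x+2d$. If the first time $t$ at which a point of $A$ is swallowed precedes $T_p$, then $X_t\le C_1d\,g_t'(p)$.

(b) Let $\Gamma$ be a crosscut of $\mathbb H$ from $[0,p)$ to $(p,\infty)$ that avoids $B(p,d)$. Let $\Gamma_s$ be the component of $\Gamma\setminus\eta[0,s]$ at its right end. Suppose that $\eta(s)\in(-\infty,0]\setminus\overline\Gamma$, that $s\le t<T_p$, and that $X_t\le d\,g_t'(p)/C_1$. Then $\eta[s,t]$ meets $\Gamma_s$.

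*Proof.* (a) At times before $t$, apply Lemma 3 with $A'=[p,\infty)$ and $q=g(e)$. By (T2), $g(p)-g(e)\le2d\,g'(p)$. So $g(A)$ lies within $2C_0d\,g'(p)$ of $g(e)$, and hence within $C_1d\,g'(p)$ of $g(p)$. As time increases to $t$, the image of some point of $A$ tends to $W_t$.

(b) The boundary to the left of the tip $\eta(s)$ is a real ray. Hence $g_s(\Gamma_s)$ is a crosscut with left end in $(W_s,g_s(p))$. If $\eta[s,t]$ misses $\Gamma_s$, this end stays alive, and at time $t$ it is within $X_t$ of $g_t(p)$. Lemma 3 with $A=[p,p+d/2]$, $A'=\Gamma_s$ and $q=g_t(p)$ gives
$$d\,g_t'(p)/2\le g_t(p+d/2)-g_t(p)\le C_0X_t,$$
a contradiction. ∎

## 3. Zigzags and Theorem 1(a)

Fix $y\le0<p$ and $\rho>0$, and put $r_t=\rho g_t'(p)$. A time $t<T_p$ is a *visit* if $X_t\le r_t$, and a *hit* if $\eta(t)\in(-\infty,y]$. An *$n$-zigzag* is a sequence of $n$ alternating visits and hits. Put $\lambda=\alpha^+$ if it ends with a visit and $\lambda=\beta^+$ if it ends with a hit.

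Let $(-\infty,y_t)$ be the image under $g_t$ of the alive part of $(-\infty,y)$. Then $L_t=g_t(p)-y_t$ increases from $L_0=p-y$, and $L_t=X_t$ at a hit. The following scale-invariant quantity is needed only in §6:
$$Q_t=\sup_{s\le t}\frac{r_s}{X_s}+\int_0^t\frac{r_s}{X_s^3}\,ds.$$

**Proposition 5.** The probability of an $n$-zigzag is at most
$$(\rho/p)^{\lambda_n}(p/L_0)^{\lambda_{n-1}}\qquad\text{or}\qquad(\rho/p)^{\lambda_{n-1}}(p/L_0)^{\lambda_n},$$
according as it starts with a visit or with a hit. If $\rho\le p$, these bounds are sharp up to constants. They remain so if we require $Q\le Q_0(\kappa,n)$ at the last step.

*Proof.* Scale so that $L_0=1$ and use induction on $n$. Take
$$M=r^{\lambda_n}X^{\lambda_{n-1}-\lambda_n}\ \ \text{(visit first)},\qquad M=r^{\lambda_{n-1}}X^{\lambda_n-\lambda_{n-1}}\ \ \text{(hit first)}.$$
The claimed bound is $M_0$. Also $M$ is a multiple of (1), with the following values of $a$:

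| $\lambda_n$ | $\alpha^+_{2j-1}$ | $\beta^+_{2j}$ | $\alpha^+_{2j}$ | $\beta^+_{2j-1}$ |
|---|---|---|---|---|
| first step | visit | visit | hit | hit |
| $\kappa a$ | $\kappa-4-4j$ | $-4j$ | $4j$ | $4j+\kappa-8$ |

Let $t$ be the earliest time for the first step. We have $X_t\le r_t$ at a visit, and $X_t=L_t\ge1$ at a hit. In both cases the inductive bound for the remaining steps is at most
$$(r_t/L_t)^{\lambda_{n-1}}\le r_t^{\lambda_{n-1}}\le M_t.$$
Optional stopping gives the upper bound. The same inequalities show that, for consecutive steps at stopping times $s\le t$ with $n$ steps remaining after $s$,
$$\mathbb E\big[r_t^{\lambda_{n-1}};\,t<T_p\mid\mathcal F_s\big]\le r_s^{\lambda_n}\qquad\text{whenever }L_0\ge1.\tag{4}$$

Now let $\rho\le p$. Then $X_t=r_t$ at a visit, and $r_t\le X_t$ at a hit. So the inductive lower bound applies at time $t$, and it has order $(r_t/L_t)^{\lambda_{n-1}}\ge M_tL_t^{-\lambda_n}$. The probability we want is therefore
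$$\gtrsim M_0\,\mathbb E^*\big[L_t^{-\lambda_n};\ t<T_p,\ Q_t\le C\big].$$
It suffices to show that $t<T_p$ almost surely under $\mathbb P^*$, and that $L_t$ and $Q_t$ are tight, uniformly in $p$ and $\rho$.

Under $\mathbb P^*$, $dX=(2+\kappa a)\,dt/X-\sqrt\kappa\,dB$. In the time $ds=dt/X^2$, the processes $\log X$ and $\xi=\log(X/r)$ are Brownian motions with drifts $2+\kappa a-\kappa/2$ and $4+\kappa a-\kappa/2$. Moreover $X_0\le1$, $\xi_0\ge0$, and $Q=\sup e^{-\xi}+\int e^{-\xi}ds$.

*Visit first.* Both drifts are negative, so $\xi$ reaches $0$. The integrals $t=\int X^2ds$ and $g_t(p)-p=2\int X\,ds$ are tight, as is $\sup X$. Hence $\sup|W|$ is tight, and so is $L_t$ by (T1). The expected occupation density of $\xi$ is bounded, so $Q_t$ is tight.

*Hit first.* Both drifts are positive, so $T_p=\infty$ and $Q_\infty$ is tight. Since $W$ has negative drift, $(W-g(y))/\sqrt\kappa$ is dominated by a Bessel process of dimension $1+4/\kappa<2$. So $t$ is tight. Since $X/\sqrt\kappa$ is a Bessel process, $L_t=X_t$ is tight too. ∎

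**Proof of Theorem 1(a).** Take $p=x+2\epsilon$ and $\rho=C_1\epsilon$. By Lemma 4(a), every $\tau$-time before $T_x$ is a visit. (For an initial $\tau_1$, use the first contact with the closed disc.) Hence the crossing event implies an $n$-zigzag.

Conversely, take $p=x$ and $\rho=\epsilon/(2C_1)$. Apply Lemma 4(b) with $d=\epsilon/2$ to the semicircle of radius $\epsilon$, or of radius $\epsilon/2$ for an initial $\tau_1$. Inductively, the $k$-th crossing time is no later than the $k$-th step of any zigzag. Hence an $n$-zigzag implies the crossing event.

Proposition 5 gives both bounds. ∎

## 4. One diffusion lemma and Theorem 1(b), (c)

In each of three settings we specify a stopping time $\theta$, a weight $\Psi$ and an exponent $\nu$. Let $T$ be the first time a marked point is swallowed.

- **I.** Here $u<0<p$ and $|u|\asymp p\asymp\epsilon$. Stop when $N=1/100$. Take $\Psi=(\epsilon g'_\theta(p))^{\beta^+_{2j-2}}$ and $\nu=\gamma^+_{2j}$.
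- **II.** Here $0<u<p$ and $u\asymp p-u\asymp1$. Stop when $N/g'(p)=\Lambda\epsilon$, for a constant $\Lambda$. Take $\Psi=(\epsilon g_\theta'(p))^{\beta^+_{2j-1}}$ and $\nu=\gamma^+_{2j+1}$.
- **III.** Here $z$ lies in a compact subset of $\mathbb H$. Stop when $\Upsilon=8\epsilon$. Take $\Psi=Y_\theta^\lambda$, where $(\lambda,\nu)$ is $(\alpha^+_{2j-2},\alpha_{2j})$, $(\beta^+_{2j-1},\beta_{2j+1})$ or $(\gamma^+_{2j},\gamma_{2j+2})$.

The table defines a process $J\in(0,1)$, an increasing clock $s$ started at $0$, and constants for the proof. The three values of $\kappa a$ in III correspond to the three pairs above.

| | $J$ | $ds$ | $\kappa a$ | $(A_0,A_1)$ | $(e_0,e_1)$ |
|---|---|---|---|---|---|
| I | $\frac{W-g(u)}N$ | $d\log N$ | $4j+\kappa-8$ | $(1+b,\ 2a+\frac4\kappa)$ | $(b,\ a)$ |
| II | $\frac{g(u)-W}X$ | $-d\log\frac N{g'(p)}$ | $4-\kappa-4j$ | $(1+b,\ -2a)$ | $(b,\ -a-b)$ |
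| III | $\sin^2\frac{\arg Z}2$ | $-d\log\Upsilon$ | $\kappa-4-4j$; $-4j$; $4-\kappa-4j$ | both $\frac12+b-a$ | both $-\frac a2$ |

**Lemma 6.** In each setting, $\mathbb E[\Psi;\theta<T]\asymp\epsilon^\nu$. For suitable $c,C$, this remains true on the *good event*
$$J_\theta\in[c,1-c],\qquad \theta+\sup_{t\le\theta}|W_t|\le C.$$
In setting I the good event may also include $Q_\theta\le C$ for any $\rho\le p$, and $c,C$ depend only on $\kappa$, $j$ and the bounds on $p/|u|$.

*Proof.* Let $M$ be (2) in I and II, and (3) in III. Put $\mu=b+\kappa ab/2$. Then $M$ is $J^{e_0}(1-J)^{e_1}$ times, respectively,
$$g'(p)^{h(a)}N^{a+\mu},\qquad g'(p)^{h(a)+a+\mu}\big(N/g'(p)\big)^{a+\mu},\qquad 2^{-a}\,Y^{h(a)+a}\,\Upsilon^{-\nu(a)}.$$
Substituting the values of $a$ gives:

- in I, $h(a)=\beta^+_{2j-2}$ and $h(a)+a+\mu=\gamma^+_{2j}$;
- in II, $h(a)=\gamma^+_{2j+1}$ and $h(a)+a+\mu=\beta^+_{2j-1}$;
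- in III, $h(a)+a=\lambda$ and $\nu(a)=\nu$.

Thus $M$ is bounded up to $\theta$, and for $E\in\mathcal F_\theta$,
$$\mathbb E[\Psi;\theta<T,E]\asymp\epsilon^\nu\,\mathbb E^*\big[J_\theta^{-e_0}(1-J_\theta)^{-e_1};\theta<T,E\big].\tag{5}$$
By Itô's formula, under $\mathbb P^*$,
$$dJ=c_\kappa\,[A_0(1-J)-A_1J]\,ds+\sqrt{2c_\kappa J(1-J)}\,dB_s,$$
with $c_\kappa=\kappa/4$ in I and II, and $c_\kappa=\kappa/8$ in III. This Jacobi diffusion has invariant law $\pi=\mathrm{Beta}(A_0,A_1)$. In every case $A_i>1$ and $0<e_i<A_i$.

In particular, $J$ never reaches $0$ or $1$. While $J$ stays in a compact subset of $(0,1)$, $\log N$ (or $\log Y$) has bounded $s$-derivative. So no marked point is swallowed in finite clock time, and $\mathbb P^*[\theta<T]=1$.

The time $\theta$ is deterministic on the clock $s$. Monotone coupling with the stationary diffusion gives
$$\pi((0,J_0])\ \mathbb E^*[J_s^{-e_0}]\le\int J^{-e_0}\,d\pi<\infty,$$
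and the same holds at $1$. So the expectation in (5) is bounded, and $J_\theta$ is tight in $(0,1)$.

It remains to show that the other quantities in the good event are tight. For small $d>0$, the generator applied to $f=J^{-d}+(1-J)^{-d}$ is bounded above. Hence $\mathbb P^*[\sup_{s\le n}f\ge Kn^3]\lesssim1/(Kn^2)$. Summing over $n$ shows that $1/(J(1-J))$ grows at most polynomially in $s$, with a tight coefficient.

In II and III we have $N\le N_0e^{-s}$ and $Y\le Y_0e^{-s/2}$, respectively. So $X$, or $|Z|$, decays exponentially. Also $dt/ds$ is $X^2$, or $|Z|^2$, times a factor of polynomial growth. Integrating bounds $\theta$, the displacement of the marked point, and hence $W$.

In I, we have $|W|\le N$ and $t\le N^2/16$. Also $r/X\le e^{-s}/(1-J)$ and $dt/X^2=J\,ds/(2(1-J))$, which bounds $Q_\theta$. ∎

**Upper bounds in (b) and (c).** Take $p=x+2\epsilon$ and $\rho=C_1\epsilon$.

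In (b), the first visit precedes $T_u$, and at that time $N<X\le C_1\epsilon g'(p)$. So the time $\theta$ of setting II, with $\Lambda=C_1$, has already occurred. Since $r$ decreases, Proposition 5 bounds the conditional probability of the remaining $2j-1$ steps by $Cr_\theta^{\beta^+_{2j-1}}\asymp\Psi$.

In (c), $N$ tends to $X_{\sigma_1}\ge2$ as $t\uparrow\sigma_1=T_u$. So the time $\theta$ of setting I precedes $\sigma_1$. The remaining $2j-2$ steps have conditional probability at most $r_\theta^{\beta^+_{2j-2}}\asymp\Psi$.

Lemma 6 gives both bounds. ∎

For the lower bounds take $p=x$ and $\rho=\epsilon/(2C_1)$, so that zigzags imply crossings. It suffices to obtain conditional probability $\gtrsim\Psi$ on the good event.

**Lower bound in (b).** Use setting II with $\Lambda=100$, and scale the picture at $\theta$ so that $N=1$. Then $X$ and $X-1$ are of order $1$, and $r=1/(200C_1)$. By Koebe's theorems, $B(x,4\epsilon)$ is untouched and maps into $B(X,1/2)$ with bounded distortion.

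Steer along $W_t=vt$. Then $X$ falls to $4/v$ while $\int2\,dt/X^2\le1$. For large fixed $v$ this produces a visit, while $u$ and a complex neighbourhood of $[X-\frac12,X+\frac12]$ stay alive.

So with probability bounded below we reach a first visit with $r\asymp r_\theta$, bounded hull, $\tau_1<T_u$ and $F_b$. Proposition 5 supplies the remaining $2j-1$ steps with probability $\gtrsim\Psi$. ∎

**Lower bound in (c).** In the picture at $\theta$, on the good event, the marked points satisfy $y_0\le y\le u\le u_0<0<p_0\le p\le 1$ for fixed $y_0,u_0,p_0$.

The event $\{T_{u_0}=T_{y_0}<T_{p_0}\}$ has positive probability. Indeed, steering along $W_t=-t$ for a long time brings both negative points to distance about $2$ from $W$ and takes $p_0$ arbitrarily far away. Then (T3) applies.

Restrict to a subevent of positive probability on which the duration, $\sup|W|$ and $\sup1/(g(p_0)-W)$ are bounded. On it, the first hit occurs at $T_u$, with $r\asymp r_\theta$ and $X\asymp1$. Proposition 5 supplies the remaining $2j-2$ steps with probability $\gtrsim\Psi$.

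To add $F_c$, note that $K_\theta\subset B(0,1/20)$ by (T1). On the event in (c), $F_c$ can fail only if $\eta$ meets $B(\pm1,2\delta')$ between $\theta$ and $\sigma_1$. By part (a) with $n=1$, this has conditional probability $O(\delta'^{\,\alpha_1^+})$. The upper-bound argument then bounds the loss by $C\delta'^{\,\alpha_1^+}\epsilon^{\gamma^+_{2j}}$, which is negligible for small $\delta'$. ∎

This completes the proof of Theorem 1. For §6 we record what the last construction gives.

**(∗)** Suppose $y=-2$, $p/|u|\in[\frac12,2]$, $\rho\le p$ and $\rho\asymp p\to0$. Then with probability $\gtrsim p^{\gamma^+_{2j}}$ there is a $(2j-1)$-zigzag that starts with a hit at time $T_u$ and has $Q\le Q_0(\kappa,j)$.

## 5. Interior upper bounds

An interior point can stay alive while nearby real points are swallowed, and it can pass from one side of the curve to the other. So Theorem 1 does not apply directly. The next lemma allows for this.

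**Lemma 7.** Let $a>0$ with $h=h(a)\ge0$, and put $\mu=b+\kappa ab/2$. Let $\sigma=T_{-1}$ and $\Phi(\zeta)=\arg(g_\sigma(\zeta)-W_\sigma)$. For $\zeta\in\mathbb H$ with $|\zeta|\le D$, and $-D\le u<0$,
$$\mathbb E[\Phi(\zeta)^h;\sigma<T_\zeta]\lesssim D^{h+a},\qquad \mathbb E[\Phi(\zeta)^h;\sigma=T_u<T_\zeta]\lesssim D^{h+a+\mu}.$$

*Proof.* Let $k$ be a large constant. We may assume that $D$ is small. We may also take $u=-(k+1)D$, since this enlarges the second event. With $Z,Y$ referring to $\zeta$, put
$$x=\frac{\operatorname{Re}Z}Y,\qquad m=\frac{\operatorname{Re}g(\zeta)-g(u)}Y,\qquad \ell=\frac{\operatorname{Re}g(\zeta)-g(-1)}Y.$$
Then $x<m<\ell$. In the time $ds=dt/Y^2$,
$$dx=\frac{4x}{1+x^2}\,ds-\sqrt\kappa\,dB_s,\qquad \frac{d\ell}{ds}=\frac{2(1+\ell^2)}{(1+x^2)(\ell-x)},$$
and $m$ satisfies the same equation as $\ell$. Both increase, so both stay at least $k$.

Fix a smooth nondecreasing $\chi$ with $\chi(x)=x$ for $x\ge0$ and $\chi(x)=-\frac12$ for $x\le-1$. We claim that
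$$G_0=\ell^{-h-a}(\chi(x)+k)^a,\qquad G_1=G_0\,\Big(\frac{m+k}\ell\Big)^{\kappa ab/2}\Big(\frac{m-\chi(x)}\ell\Big)^b$$
are supermartingales while their marked points are alive. We check $G_1$. For $G_0$, omit the factors involving $u$ and set $\mu=0$.

*Case $x\ge0$.* Put $v=\operatorname{Re}g(\zeta)+kY$. Then
$$G_1=\frac{Y^h\,(v-W)^a\,(W-g(u))^b\,(v-g(u))^{\kappa ab/2}}{(\operatorname{Re}g(\zeta)-g(-1))^{h+a+\mu}}.$$
The denominator increases. The numerator is (2) with $(g(p),g'(p))$ replaced by $(v,Y)$, and it is nondecreasing in both variables. Moreover
$$\frac{dv}{dt}=\frac{2(\operatorname{Re}Z-kY)}{|Z|^2}\le\frac2{v-W},\qquad \frac{d\log Y}{dt}=-\frac2{|Z|^2}\le-\frac2{(v-W)^2}.$$
With equality in both places, the numerator would have zero drift. So its drift is nonpositive.

*Case $x\le0$.* Put $\omega=2\ell/((1+x^2)(\ell-x))$. Then $d\log\ell/ds\ge\omega$. Since $m/(m-x)\le\ell/(\ell-x)$, also $d\log m/ds\le(1+k^{-2})\omega$. The first two $x$-derivatives of $G_1$ vanish for $x\le-1$ and are $O(G_1/k)$ on $[-1,0]$. So the drift of $G_1$, divided by $G_1$, is at most
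$$-(h+a-\mu k^{-2})\,\omega+O(1/k)\,\mathbf 1_{\{x\ge-1\}}.$$
On $[-1,0]$ we have $\omega\ge\frac12$. The drift is therefore negative for large $k$, which proves the claim.

Initially $G_0\lesssim D^{h+a}$ and $G_1\lesssim D^{h+a+\mu}$. At $\sigma$ we have $x=\ell$, so $\Phi^h\le\ell^{-h}\le G_0$. This gives the first bound.

For the second, note that $m/\ell\to1$ at $\sigma=T_u$. Stop when $m=\ell/2$. The conditional expectation of $\Phi^h\mathbf 1_{\{\sigma=T_u<T_\zeta\}}$ at that time is at most $G_0$. By (T3) it is also at most $C\ell^{-h}((m-x)/(\ell-x))^b$. The first quantity is $\lesssim G_1$ if $x\le m/2$, and the second is $\lesssim G_1$ if $x>m/2$. Optional stopping finishes the proof. ∎

We also use the classical inequality for nonnegative subharmonic functions, valid for every $h>0$:
$$\sup_{B(0,2D)}f^h\le C_hD^{-2}\int_{B(0,3D)}f^h.\tag{6}$$
For $h\ge1$ it follows from the sub-mean-value property. For all $h>0$ it follows from [GT, Theorem 9.20] by mollification.

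**Proof of the upper bounds in Theorem 2.** Let $\theta$ and $\lambda$ be as in setting III.

*Step 1: reaching the disc.* By (T1), $\theta<\tau_1$ and $B(z,4\epsilon)\subset\mathbb H\setminus K_\theta$. Harnack's inequality and (T2) give $\operatorname{Im}g_{\tau_1}\le3Y_\theta$ on $B(z,2\epsilon)$. So every semicircle of radius greater than $3Y_\theta$ meets the image of the complement of $B(z,2\epsilon)$.

The image of $B(z,\epsilon)$ is connected and has $W_{\tau_1}$ in its closure. By Lemma 3 it lies within $3C_0Y_\theta$ of $W_{\tau_1}$. Also $4\epsilon|g'_{\tau_1}(z)|\le8Y_\theta$ by (T1). On $F$, comparison with the half-disc of radius $R$ gives $W_{\tau_1}-g_{\tau_1}(y)\ge R/2$.

Scale the picture at $\tau_1$ so that $y$ is at $-1$. The disc and $w$ then lie in $B(0,D)$ with $D=CY_\theta$. By Lemma 6, it suffices to bound the conditional probability by $CD^\lambda$, and we may assume that $D$ is small. For $j=1$ this is trivial for the first event, and it is Lemma 7 with $a=b$ for the other two. Let $j\ge2$.

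*Step 2: the first escape.* For the first event take $\kappa a=4(j-1)$, so that $h=\alpha^+_{2j-3}$. For the other two take $\kappa a=4j+\kappa-8$, so that $h=\beta^+_{2j-2}$.

The function $\Phi$ of Lemma 7 is $\pi$ times the harmonic measure of the alive part of $(-\infty,-1)$. Extended by zero, it is subharmonic in the unit disc. Let $\Phi_*=\sup_{B(0,2D)}\Phi$. By (T2), $\Phi_*\lesssim D$. By (6), Fubini's theorem and Lemma 7,
$$\mathbb E[\Phi_*^h]\lesssim D^\lambda,$$
where for the third event the expectation is restricted to $\{\sigma_1=T_w\}$. It remains to bound the conditional probability given $\mathcal F_{\sigma_1}$ by $C\Phi_*^h$.

In the picture at $\sigma_1$, $\Gamma$ is a crosscut with positive endpoints, and its clockwise end is the right one. Scale that end to $1$. The sector $\{\arg>\Phi_*\}$ lies in the image of the complement of $B(0,2D)$. It meets every semicircle about $1$ of radius greater than $\Phi_*$. By Lemma 3, the images of $C_z$ and $\Gamma$ lie in $\overline{B(1,d)}$, where $d=C_0\Phi_*$.

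*Step 3: the later crossings.* In this picture take $y=0$, $p=1+2d$ and $\rho=C_1d$. If $\tau_j<\infty$, the point $1$ stays alive until $\tau_j$; otherwise the arc attached to it would be swallowed without being hit. By Lemma 4(a), the times $\tau_2,\sigma_2,\dots,\tau_j$ form a zigzag. Proposition 5 now gives the bound for the first event.

*Step 4: the last escape.* For the other two events, $p$ might be swallowed before $\sigma_j$, so we finish with $z$ as the marked point.

At a time $\sigma$ when $\eta$ meets the negative axis, $\phi_\sigma=\arg Z_\sigma\le\Phi_*$ by (T2). In particular $\operatorname{Re}Z_\sigma\asymp|Z_\sigma|$. At other times put $D_t=|Z_t|/(W_t-y_t)$. Lemma 7 gives, for the next such $\sigma$ after a stopping time $t$,
$$\mathbb E[\phi_\sigma^{\beta^+_{2i-2}};\sigma<T_z\mid\mathcal F_t]\lesssim D_t^{\beta^+_{2i-1}}.\tag{7}$$
Conversely, let $t$ be the first zero of $\operatorname{Re}Z$ after $\sigma$. Then
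$$\mathbb E[D_t^{\beta^+_{2i-1}};t<T_z\mid\mathcal F_\sigma]\lesssim\phi_\sigma^{\beta^+_{2i}}.\tag{8}$$
Indeed, for $\kappa a=-4i$ we have $\nu(a)>0$, so $Y^{h(a)}|Z|^a$ is a supermartingale by (3). At $t$ it equals $|Z_t|^{\beta^+_{2i-1}}$. Also $W_t-y_t\ge\operatorname{Re}Z_\sigma$, because $\operatorname{Re}g(z)$ increases on $[\sigma,t]$. This proves (8).

By (T2), $|\arg(g_t(p)-g_t(z))|$ decreases from a value below $\pi/4$. Hence $\operatorname{Re}Z+Y\le X$ while $z$ and $p$ are alive. So at a visit with $\operatorname{Re}Z\ge0$ we have $|Z|\le r$ and $D_t\le r/(1-r)\le2r$.

Let $m$ be the last index in $\{2,\dots,j\}$ with $\operatorname{Re}Z_{\tau_m}\ge0$, and let $m=1$ if there is none. For $m<k\le j$, $\operatorname{Re}Z$ vanishes somewhere in $(\sigma_{k-1},\sigma_k)$. We bound the probability of each fixed value of $m$.

- If $m=1$, alternating (8) and (7) from $\sigma_1$ gives $C\Phi_*^{\beta^+_{2j-2}}$.
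- If $m\ge2$, alternating (7) and (8) from $\tau_m$ gives the conditional bound $Cr_{\tau_m}^{\beta^+_{2(j-m)+1}}$. Applying (4) to the preceding $2m-3$ steps bounds its expectation by $C\rho^{\beta^+_{2j-2}}$.

Summing over $m$ gives $C\Phi_*^h$. ∎

## 6. Interior lower bounds

Let $Q_0\ge1$ be large enough for Proposition 5 and (∗). Fix
$$\Lambda=40Q_0,\qquad K=C_0(1+2C_1\Lambda).$$

*Step 1: entering the disc.* We use two steering moves.

- **Move A.** Bring $W$ quickly to $\operatorname{Re}g_t(z)$ and hold it there. Then $Y^2$ decreases at rate $4$, and $\Upsilon$ decreases in proportion to $Y^2$.
- **Move B.** Shift $W$ slightly to the left and hold it for a long time $t$. Then $Z\sim2\sqrt t$ and $Y\to0$, while real points to the left of $W$ end at distance $\sim2\sqrt t$ from it.

First use Move A to make $Y$ a small constant, with $|\operatorname{Re}Z|\le Y$, $t\le\frac12$ and $|W|\le\frac32$. Then apply setting III of Lemma 6 in the rescaled picture. If the constant is small enough, the good event keeps $\theta\le\frac34$ and $|W|\le\frac74$. It suffices to obtain conditional probability $\gtrsim Y_\theta^\lambda$ on this event.

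At time $\theta$, rescale so that $Y=1$. Use Move A until $\Upsilon<\epsilon/K^2$, and then use Move B. The time $\tau_1$ occurs during Move A. At that time $w$ is at distance $4\epsilon Y/\Upsilon\asymp1$ from $W$, so it stays alive during the steering.

Choose the marked point $p=\operatorname{Re}Z$ in the resulting picture, put $\rho=\Lambda Y$, and let $u$ be the position of $w$. By (T4), with probability bounded below we have, in the original units,
$$\rho\le p,\qquad \rho\asymp p\asymp Y_\theta,\qquad p/|u|\in[\tfrac12,2].$$
Since $Y_\theta\lesssim\epsilon^{1/2}$, the hull still has radius at most $8$ by (T1). So $F$ holds, $\sigma_1$ has not occurred, and $y$ is at distance of order $1$ from $W$.

*Step 2: a zigzag that spares $z$.* Require a zigzag starting with a hit, with $Q\le Q_0$. It has $2j-2$ steps for the first event and $2j-1$ steps for the other two. For the third event, require also that it start at $T_u$. By Proposition 5 and (∗), this has conditional probability $\gtrsim Y_\theta^\lambda$. We show that it implies the desired event.

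Let $\Delta=(Z-X)/r$, which starts at $i/\Lambda$. Loewner's equation gives
$$\frac d{dt}\frac1\Delta=-\frac{2r}{ZX^2}.$$
While $|\Delta|\le1/(2Q_0)$ we have $|Z|\ge X/2$, so $1/\Delta$ moves by at most $4Q_0=\Lambda/10$. This condition therefore persists, and $|\Delta-i/\Lambda|\le1/(9\Lambda)$ throughout the zigzag. Hence $z$ stays alive, and
$$r\le2\Lambda Y,\qquad|\operatorname{Re}Z-X|\le Y.\tag{9}$$

*Step 3: visits force crossings.* The first hit of the zigzag is $\sigma_1$. In the picture at that time, consider the vertical segment from $Z$ to $\operatorname{Re}Z+iKY$. By Koebe's growth theorem, its preimage lies within $K^2\Upsilon/2\le\epsilon/2$ of $z$.

The crosscut $\Gamma$ surrounds $Z$ and avoids this segment, so it passes above it. By Lemma 3 with $q=\operatorname{Re}Z$, it stays at distance at least $KY/C_0$ from $\operatorname{Re}Z$. By (9) and the choice of $K$, it surrounds $X$ and avoids $B(X,C_1r)$.

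Lemma 4(b), with $d=C_1r_{\sigma_1}$, now shows that each later visit forces the next time $\tau_k$. All the required crossings therefore occur by the end of the zigzag, while $z$ is alive. This proves Theorem 2. ∎
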